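\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Toric degenerations of $\Gr(k,n)$ via plabic graphs with few forks}
\author{Claude}
\date{Autonomous unpublished manuscript}

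\begin{abstract}
For arbitrary $k$ and $n$ we give a combinatorial condition on a plabic graph under which its initial ideal of the Pl\"ucker ideal is prime and binomial. For $\Gr(2,n)$ and $\Gr(3,6)$ the condition is also necessary. We show that plabic graphs give $2^{\Theta(k(n-k))}$ toric initial ideals of $\Gr(k,n)$.
\end{abstract}
\maketitle

\section{Introduction}

A reduced plabic graph $\G$ for $\Gr(k,n)$ determines a weight vector on the Pl\"ucker coordinates, and hence an initial ideal $I_\G$ of the Pl\"ucker ideal. Bossinger, Fang, Fourier, Hering and Lanini \cite{BFFHL} proved that for $k=2$ this is the toric ideal of a trivalent tree. By computer they found that $32$ of the $34$ graphs for $\Gr(3,6)$ give maximal prime cones of the tropical Grassmannian. The purpose of this paper is to prove that $I_\G$ is toric for a large class of graphs in every Grassmannian.

Bossinger \cite{Bos} showed that the plabic weight vector always lies in the tropical Grassmannian. She related primeness to the Pl\"ucker coordinates being a Khovanskii basis, and gave a class of graphs for which this fails. The positive results that we know in the literature for $k\ge3$ concern small Grassmannians or particular graphs: the rectangles graph \cite{RW}, its dual \cite{FF}, and the quadrilateral graphs of Scott \cite{Sch}.

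Our condition involves two patterns of three face labels, \emph{triangles} and \emph{forks} (Definition~\ref{def:fork}). In $\Gr(3,6)$ they are, up to rotation, $\{136,235,145\}$ and $\{136,235,135\}$. Each fork is located at one of $n$ positions on the boundary of the disk.

\begin{thm}
Let $\G$ be a reduced plabic graph for $\Gr(k,n)$. In each of the following cases $I_\G$ is prime and binomial, and it defines a normal toric variety.
\begin{enumerate}
\item $\G$ has no triangle, and its forks occupy at most two positions.
\item Every face label of $\G$ is a union of at most two cyclic intervals.
\end{enumerate}
Moreover, if $I_\G$ is prime and $\G'$ differs from $\G$ by a square move, then $I_{\G'}$ is prime if and only if $\G'$ has no triangle.
\end{thm}

Neither pattern exists for $k=2$, and for $\Gr(3,6)$ case (1) covers exactly the $32$ toric graphs. In general the theorem gives at least $2^{(k-1)(n-k-1)/2}$ distinct toric initial ideals, which is optimal up to the constant in the exponent (Corollary~\ref{cor:count}).

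A triangle always prevents $I_\G$ from being prime. We expect that it is the only obstruction, but we do not prove this in general. Section~\ref{sec:ex} describes what remains open.

The proof uses the categorification of Jensen, King and Su \cite{JKS1,JKS2} and crystal operators modelled on those of Kashiwara and Saito \cite{KS}. These reduce the problem in all degrees to the recolouring of double dimer configurations, as studied by Lam \cite{Lam}. The recolouring is provided by a theorem of Berge \cite{Ber}.

\section{Plabic graphs}

Throughout, $2\le k\le n-2$. We follow the conventions of \cite{RW}, and replace each Young diagram by its $k$-element set of vertical steps. The boundary is numbered in the opposite direction in \cite{BFFHL}, which only permutes the Pl\"ucker coordinates.

\subsection{Paths and labels}
A \emph{path} is a function $x:\Z\to\Z$ with $x(i)-x(i-1)\in\{0,1\}$ and $x(i+n)=x(i)+k$. Paths modulo constants correspond to $k$-subsets of $\Z/n$, by recording the steps $i$ with $x(i)>x(i-1)$. We order paths pointwise. A difference of two paths is a function on the set $\Z/n$ of \emph{positions}.

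A path has a \emph{peak} at $v$ if its steps $v,v+1$ are $1,0$, and a \emph{valley} if they are $0,1$. The \emph{tent} $\tau_i$ is the smallest path with $\tau_i(i)=0$. Tents correspond to cyclic intervals.

Let $\G$ be a reduced plabic graph for $\Gr(k,n)$, taken to be bipartite, and let $\C$ be its set of faces. A \emph{label} is any path representing the subset attached to a face. We use the following facts.
\begin{itemize}
\item[(P1)] The boundary faces are $\tau_1,\dots,\tau_n$, in cyclic order. Any two labels $K,K'$ are \emph{weakly separated}: every set $\{K-K'\ge c\}$ is a cyclic interval, possibly empty or full. Every weakly separated family of $k(n-k)+1$ subsets comes from a plabic graph \cite{OPS}.
\item[(P2)] The two faces along an edge have labels $K>K'\ge K-1$. We call this relation, and its shifts by constants, an \emph{arrow} from $K$ to $K'$. With the directions of the dual quiver, the arrows around an internal vertex form a sequence $K>\dots>K-1$, and every relation $K>K'$ between labels is a composite of arrows \cite{BKM}.
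\end{itemize}

\subsection{Valuations and initial ideals}
Let $R=\bigoplus R_r$ be the homogeneous coordinate ring of $\Gr(k,n)$. Rietsch and Williams \cite{RW} show that, in the face variables $z_K$ of the network chart,
\[
P_I=z^{\val(I)}(1+\dots),\qquad \val(I)_K=\max(K-I).
\]
Here $K(0)=I(0)=0$, and the omitted terms are nonconstant monomials in the variables of internal faces. Let $\Gamma_r$ be the set of lowest exponents of nonzero elements of $R_r$. It has $\dim R_r$ elements, and by \cite{RW} it is the set of lattice points of $r\Delta_\G$, for a rational polytope $\Delta_\G$. Let $S_r\subset\Gamma_r$ be the set of sums of $r$ vectors $\val(I)$.

The plabic weight $\mathbf w_\G(I)$ is the sum of the $\val(I)_K$ over the internal faces, and $I_\G=\inn_{\mathbf w_\G}(I_{k,n})$. The next lemma is the independence of Early's planar basis, see \cite{EL}.

\begin{lemma}\label{lem:ind}
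Let $K$ run through one path for each $k$-subset. Then the functions $x\mapsto\max(K-x)$ and the constant function are linearly independent.
\end{lemma}
\begin{proof}
Let $E$ be the set of peaks of a path $J$. The sum $\sum_{A\subset E}(-1)^{|A|}\max(K-(J-\one_A))$ is $-1$ if $K-J$ is maximal at every point of $E$, and is $0$ otherwise. Since $J$ is the smallest path with its values on $E$, the first case means that $K-J$ is constant. The same alternating sum kills constants.
\end{proof}

\begin{lemma}[cf.\ \cite{Bos}]\label{lem:prime}
The ideal $I_\G$ is prime if and only if $S_r=\Gamma_r$ for all $r$. It is then the toric ideal of the vectors $(1,\val(I))$, and its quotient ring is normal.
\end{lemma}
\begin{proof}
Substitute the above expressions into a homogeneous element of $I_{k,n}$ and take the part of lowest internal degree. This shows that $I_\G$ is contained in the toric ideal. By Lemma~\ref{lem:ind} both ideals have the same dimension, so $I_\G$ is prime exactly when they coincide. Their Hilbert functions are $|\Gamma_r|$ and $|S_r|$. Finally, the lattice points of a cone form a normal semigroup.
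\end{proof}

\section{Chains of lattices}

Let $O=\mathbb C[[t]]$ and $F=\mathbb C((t))$. A \emph{chain} $M$ of rank $r$ is a sequence of $O$-lattices $M_i\subset F^r$ with
\[
tM_{i-1}\subset M_i\subset M_{i-1},\qquad M_{i+n}=t^kM_i .
\]
These are the Cohen--Macaulay modules of \cite{JKS1}. The chains of rank one are $M^x_i=t^{x(i)}O$, for paths $x$. Let $\vol$ denote the length of a lattice relative to a fixed lattice. For a label $K$ put
\[
\Lambda_K=\sum_i t^{-K(i)}M_i,\qquad h_M(K)=\vol\Lambda_K .
\]
Thus $h_M$ is defined up to an additive constant, $\Lambda_{\tau_i}=M_i$, and $\operatorname{Hom}(M,M^K)$ is the dual of $\Lambda_K$. In rank one we have $h_{M^x}(K)=\max(K-x)$.

\begin{theorem}[Jensen--King--Su \cite{JKS1,JKS2}]\label{thm:jks}\
\begin{enumerate}
\item Every chain $M$ is the kernel of a surjection $\varphi:T^0\to T^1$ between direct sums of chains $M^J$ with $J\in\C$. For any such $\varphi$ and any $K\in\C$, every map $M\to M^K$ extends to $T^0$.
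\item The vectors $(1,\val(J))$, $J\in\C$, are linearly independent. As $M$ runs through the chains of rank $r$, the vector $(h_M(K)-h_M(\tau_0))_{K\in\C}$, with $K(0)=0$, runs through $\Gamma_r$.
\end{enumerate}
\end{theorem}

Part (1) expresses that $\bigoplus_{J\in\C}M^J$ is cluster tilting. The vector in (2) is the invariant $\kappa$ of \cite{JKS2}, applied to the dual module.

The \emph{index} of $M$ is $g(M)=[T^0]-[T^1]\in\Z^\C$, and we write $g(x)$ for $g(M^x)$. By (1), we have $h_M=\sum_J g(M)_J\,h_{M^J}$. By (2) we may therefore \emph{identify $\Gamma_r$ with the set of indices of chains of rank $r$}. Then $S_r$ consists of the sums $g(x_1)+\dots+g(x_r)$.

The \emph{weight} of $g=g(M)$ is $\wt_i(g)=\dim M_{i-1}/M_i=\sum_{J\ni i}g_J$. For a position $v$ put
\[
\soc_vM=(M_{v-1}\cap t^{-1}M_{v+1})/M_v,\qquad \tp_vM=M_v/(tM_{v-1}+M_{v+1}).
\]
For $M^x$ these spaces are nonzero exactly at the peaks and at the valleys of $x$, respectively. By Nakayama's lemma, a map of chains is surjective if it is surjective on all tops. Counting dimensions in $M_v/tM_v$ gives
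\begin{equation}\label{eq:alpha}
\dim\tp_vM-\dim\soc_vM=\alpha_v(g):=\wt_{v+1}(g)-\wt_v(g).
\end{equation}

Let $\Pi_v$ be the poset of faces with a peak at $v$, represented by their labels with $K(v)=0$. Its least element is $\tau_v$. An \emph{ideal} of $\Pi_v$ is a downward closed subset. For $0\ne\xi\in\soc_vM$ define the ideal
\[
U(\xi)=\{K\in\Pi_v:\xi\notin\Lambda_K\}.
\]
Replacing $M_v$ by $M_v+O\xi$ gives a chain $M[\xi]$, with
\begin{equation}\label{eq:gain}
h_{M[\xi]}=h_M+\one_{U(\xi)} .
\end{equation}
If $x$ has a peak at $v$, we write $U(x)$ for the ideal given by a generator of $\soc_vM^x$.

For $U\subset\C$ put $\langle g,U\rangle=\sum_{K\in U}g_K$. Let $\rho_v(g)\ge0$ be the maximum of $\langle g,U\rangle$ over the ideals of $\Pi_v$. The maximizers are closed under intersection, so there is a smallest one, $U_v(g)$.

\begin{lemma}\label{lem:soc}
Let $M=\ker(\varphi:T^0\to T^1)$ have index $g$.
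\begin{enumerate}
\item The ideal $U(\xi)$ is generated by the summands of $T^0$ on which $\xi\in\soc_vT^0$ has a nonzero component.
\item We have $\dim\soc_vM\ge\rho_v(g)$, with equality for generic $\varphi$.
\item If $\rho_v(g)>0$ and $\varphi,\xi$ are generic, then $U(\xi)=U_v(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J,K\in\Pi_v$, there is a map $M^J\to M^K$ which is nonzero on $\soc_v$ if and only if $K\le J$. Moreover, $\xi\notin\Lambda_K$ means that some map $M\to M^K$ is nonzero on the class $\xi$. Such maps extend to $T^0$, which gives (1).

The space $\soc_vM$ is the kernel of the matrix $\soc_v\varphi$. Its columns and rows are the summands of $T^0$ and $T^1$ that lie in $\Pi_v$. Its entry $(K,J)$ is arbitrary if $K\le J$, and zero otherwise. Columns in an ideal $U$ map to rows in $U$, so the vectors supported on $U$ form a subspace of the kernel of dimension at least $\langle g,U\rangle$. The deficiency form of Hall's theorem gives equality in (2) for every generic matrix with such a pattern.

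In the generic case the whole kernel is therefore supported on $U_v(g)$. If $J$ is maximal in $U_v(g)$, then $g_J>0$. Deleting a column $J$ lowers the maximum by one, because every maximizer contains $J$. Hence some kernel vector is nonzero in that column, and (3) follows.
\end{proof}

In particular, $\rho_v(g(x))$ is $1$ if $x$ has a peak at $v$ and $0$ otherwise, and in the first case $U(x)=U_v(g(x))$. By \eqref{eq:alpha}, the dimension of the top for generic $\varphi$ is
\[
\varepsilon_v(g):=\rho_v(g)+\alpha_v(g)\ge0 .
\]
For $g\in\Gamma_r$ with $\rho_v(g)>0$, let $e_v(g)\in\Gamma_r$ be the index of $M[\xi]$ for generic $\varphi$ and $\xi$. It is obtained by adding $\one_{U_v(g)}$ to $h_M$.

\section{Forks and Main Theorem}

For a path $x$ and a label $K$, the \emph{tight set} $T_x(K)$ is the set of positions at which $K-x$ is maximal.

\begin{definition}\label{def:fork}
Choose a path $x$ and three positions, called \emph{cuts}, which divide the other positions into arcs $A_1,A_2,A_3$. Let $K_1,K_2,K_3$ be labels whose tight sets contain no cut. Suppose that
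\begin{itemize}
\item $T_x(K_1)$ meets $A_1$ and $A_2$, but not $A_3$;
\item $T_x(K_2)$ meets $A_2$ and $A_3$, but not $A_1$;
\item $T_x(K_3)$ meets $A_3$ and $A_1$.
\end{itemize}
The three labels form a \emph{triangle} if $T_x(K_3)\cap A_2=\emptyset$. They form a \emph{fork at $v$} if $T_x(K_3)\cap A_2=\{v\}$.
\end{definition}

The following four propositions are proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:nec}
If $\G$ has a triangle, then $S_2\ne\Gamma_2$.
\end{proposition}

\begin{proposition}\label{prop:two}
Suppose that $\G$ has no triangle, and let $Y$ be a chain of rank two.
\begin{enumerate}
\item There are paths $a,b$ with $g(Y)=g(a)+g(b)$.
\item If $\G$ has no fork at $v$ and $0\ne\xi\in\soc_vY$, they can be chosen so that $a$ has a peak at $v$ and $U(a)=U(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:closed}
Suppose that $\G$ has no triangle and no fork at $v$. If $g\in S_r$ and $\rho_v(g)>0$, then $e_v(g)\in S_r$.
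\end{proposition}

\begin{proposition}\label{prop:image}
For any $\G$, every $g\in\Gamma_r$ with $\varepsilon_v(g)>0$ lies in the image of $e_v$.
\end{proposition}

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}
\item $\G$ has no triangle, and no fork outside two positions $v_0,v_1$; or
\item every label of $\G$ has at most two valleys.
\end{enumerate}
Then $I_\G$ is prime and binomial, and it defines a normal toric variety.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prime} we must show that $\Gamma_r=S_r$.

(1) Suppose not, and choose $g=g(M)$ in $\Gamma_r\setminus S_r$ with $\sum_{i=1}^n(h_M(\tau_i)-h_M(\tau_{v_0}))$ minimal. For $v\ne v_0$ the operator $e_v$ raises this sum by one. By Propositions~\ref{prop:closed} and~\ref{prop:image}, we get $\varepsilon_v(g)=0$ for all $v\ne v_0,v_1$. Taking $\varphi$ generic, we may assume that $\tp_vM=0$ for all these $v$. Then $M$ is generated by $M_{v_0}$ and $M_{v_1}$, that is,
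\[
M_i=t^{x_0(i)}M_{v_0}+t^{x_1(i)}M_{v_1},
\]
where $x_j$ is the largest path vanishing at $v_j$. Any two lattices are diagonal in a common basis of $F^r$. So $M$ is a direct sum of chains of rank one, and $g\in S_r$, a contradiction.

(2) Let $M=\ker\varphi$. For each $v$, choose a nonzero term in a maximal minor of the surjective matrix $\tp_v\varphi$. Keep the components of $\varphi$ that occur in a chosen term, rescale them generically, and set all other components to zero. The new map is still surjective on all tops, so its kernel has index $g(M)$. Each summand of $T^1$ is now joined to at most two summands of $T^0$. A connected block with $m$ rows therefore has at most $m+1$ columns, and its kernel has rank at most one. Hence $g(M)\in S_r$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:nec}}
Shift the three labels so that $\max(K_j-x)=0$. Each $K_j$ is strictly below $x$ at the cuts. So $x$ has a step $0$ between a cut and the next tight position, and a step $1$ between a tight position and the next cut. Hence the tight positions in $A_j$ lie in an interval $B_j=\{p_j,\dots,q_j-1\}\subset A_j$, where step $p_j$ of $x$ is $0$ and step $q_j$ is $1$.

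Let $L_1,L_2,L_3$ be distinct sublattices of colength one in $L=O^2$, and normalize $\vol L=0$. Put $Y_i=t^{x(i)}L_j$ for $i\in B_j$, and $Y_i=t^{x(i)}L$ elsewhere. This is a chain, and $\Lambda_{K_j}=L_j+L_{j+1}=L$, with indices modulo $3$.

Suppose that $h_Y=h_{M^a}+h_{M^b}$. Evaluating at the tents gives $a+b=2x+\sum_j\one_{B_j}$. Hence $a-b$ changes only at the six steps $p_j,q_j$, each time by $\pm1$. Let $s_j$ be its value on $B_j$. Outside $B_j\cup B_{j+1}$ we have $K_j-x\le-1$, so the maxima of $K_j-a$ and $K_j-b$ are attained in $B_j\cup B_{j+1}$. Therefore
\[
0=h_Y(K_j)=-1+\tfrac12|s_j-s_{j+1}| .
\]
Three integers cannot differ pairwise by $2$, so $g(Y)\notin S_2$. \qed

\subsection{Proof of Proposition~\ref{prop:two}}

\subsubsection{Heights}
A \emph{height} is an order preserving integer function $h$ on the labels with $h(K+1)=h(K)+1$. Its \emph{boundary} is the path $x(i)=-h(\tau_i)$. Since $K\ge\tau_i+K(i)$, we have $h(K)\ge\max(K-x)$. Call $h$ \emph{minimal} if equality always holds.

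By (P2), $h$ is minimal if and only if every internal face has an outgoing arrow along which $h$ is constant. In that case $i\in T_x(K)$ if and only if $h$ is constant along a sequence of arrows from $K$ to a shift of $\tau_i$. We have to write $W=h_Y$ as a sum of two minimal heights.

Give an arrow $K>K'$, and its edge, the \emph{multiplicity} $W(K)-W(K')$. The multiplicities around an internal vertex add up to $2$. So the edges of multiplicity one form disjoint \emph{curves}. They cut the disk into \emph{regions}, whose adjacency graph is a tree. Within one region all the lattices $\Lambda_K$ are homothetic.

The decompositions $W=h_++h_-$ into heights are given by $h_\pm=(W\pm\sigma)/2$, where $\sigma\equiv W\pmod 2$ is constant on regions and changes by $\pm1$ across each curve. A curve is \emph{positive} at an adjacent region $u$ if $\sigma$ increases on leaving $u$ across it, and \emph{negative} otherwise. Along an arrow leaving $u$, the height $h_+$ is constant if the curve is positive, and $h_-$ is constant if it is negative.

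An internal face $K$ is \emph{critical} if none of its outgoing arrows has multiplicity zero. Let $S(K)$ be the set of curves crossed by its outgoing arrows. By (P2), $\Lambda_K$ is the sum of the $\Lambda_{K'}$ over the arrows $K>K'$. If $K$ is critical, two of these are distinct sublattices of colength one. They are not homothetic, so
\begin{equation}\label{eq:S}
|S(K)|\ge2 .
\end{equation}
Both $h_+$ and $h_-$ are minimal exactly when $S(K)$ contains a positive and a negative curve for every critical $K$. We then call $\sigma$ \emph{good}.

\subsubsection{The path of a region}
Fix a region $u$. Let $\sigma_u$ be the distance from $u$ in the tree, up to a constant, and put $h_u=(W+\sigma_u)/2$. Each region has at most one negative curve for $\sigma_u$, so $h_u$ is minimal by \eqref{eq:S}. Let $x$ be its boundary.

No curve is closed. Otherwise, taking $u$ outside that curve, we could lower $h_u$ inside it without changing the boundary. So each curve $f$ of $u$ cuts off an interval $B_f$, consisting of the positions $i$ with $\tau_i$ beyond $f$. Any two of these intervals are separated, on both sides, by positions whose tents lie in $u$. Changing signs of curves shows that adding $1$ to $x$ on any union of the $B_f$ gives a path.

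Along an arrow that crosses a curve towards $u$, the height $h_u$ drops. Hence, if $K$ is a critical face in $u$, shifted so that $h_u(K)=0$,
\begin{equation}\label{eq:tight}
K\le x,\qquad T_x(K)\subset\bigcup_{f\in S(K)}B_f,\qquad T_x(K)\cap B_f\ne\emptyset\ \text{ for } f\in S(K).
\end{equation}

\subsubsection{The conditions imposed by $\xi$}
This step is needed only for part (2). For part (1), no curve is marked and no region is inner.

Put $U=U(\xi)$ and represent $\xi$ by a vector. Define
\[
h^0_+(K)=\max\{m:t^{-m}\xi\in\Lambda_K\},\qquad h^0_-=W-h^0_+,\qquad \sigma^0=h^0_+-h^0_- .
\]
The height $h^0_-$ is minimal, because it belongs to the image of $Y$ in $F^2/F\xi$. The boundary of $h_+^0$ has a peak at $v$, and
\begin{equation}\label{eq:U}
U=\{K\in\Pi_v:h^0_+(K)=h^0_+(\tau_v)\}.
\end{equation}

\emph{Mark} every curve that is crossed by an arrow $K>K'$ with $K\in\Pi_v$ and $K'\in U$, where both labels vanish at $v$. Also mark the at most two curves that separate $\tau_v$ from $\tau_{v\pm1}$. A sequence of arrows from $K\in\Pi_v$ to $\tau_v$ stays in $\Pi_v$. So if $\sigma$ has the same signs as $\sigma^0$ on the marked curves, then the boundary of $h_+$ has a peak at $v$, and \eqref{eq:U} holds for $h_+$. It therefore suffices to find a good $\sigma$ with these signs.

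Call a region \emph{inner} if it contains a face of $U$, and let $u_0$ be the region of $\tau_v$. Along a sequence of arrows from a face of $U$ to $\tau_v$, the height $h^0_+$ is constant. So $\sigma^0$ increases at each crossing, and the sequence follows the geodesic of the tree towards $u_0$. Thus the inner regions form a subtree. Curves between inner regions are marked, and every marked curve borders an inner region.

Let $u$ be inner. If $u\ne u_0$, its \emph{root curve} is the curve towards $u_0$. The root curves of $u_0$ are those that separate $\tau_v$ from $\tau_{v\pm1}$. Root curves are positive for $\sigma^0$; at $u_0$ this follows from the peak. In particular, the root curves of $u_0$ do not lead to inner regions. They are then positive at $u_0$ for $\sigma_u$ as well, so the path $x$ of $u$ has a peak at $v$, and $x-\one_v$ is a path.

Let $B$ be the interval formed by $v$ and the $B_f$ of the root curves of $u$. We need two kinds of labels below $x-\one_v$.
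\begin{itemize}
\item[(a)] If $f$ is a marked curve of $u$ other than a root curve, there is a label $L\le x-\one_v$ that touches $x-\one_v$ at $v$ and in $B_f$, and nowhere else.
\item[(b)] Let $K$ be as in \eqref{eq:tight}, with $K(v)=x(v)$, and let $i\in T_x(K)\setminus B$. Then there is a label $L\le K$ with $L(i)=x(i)$ and $L(v)=x(v)-1$.
\end{itemize}

For (a), the curve $f$ is crossed by an arrow $K>K'$ of $\Pi_v$ with $K'\in U$ lying in $u$. If the region beyond $f$ is inner, take such an arrow from a sequence leading to $\tau_v$; otherwise use the definition of marking. The height $h_u$ is constant from $K'$ to $\tau_v$. Shift both labels so that $h_u(K')=0$. Then $K(v)=K'(v)=x(v)$ and $h_u(K)=1$. As $K$ lies beyond $f$, its tight set is contained in $B_f$. Take $L=K-1$.

For (b), follow arrows from $K$ to $\tau_i+x(i)$. The value at $i$ is constant, and the value at $v$ drops by at most one at each step. Suppose that it never drops. Then all steps of $x$ are equal along one of the two arcs between $i$ and $v$, and $K=x$ on that arc. The arc contains a position whose tent lies in $u$, which contradicts \eqref{eq:tight}. This proves (b).

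\subsubsection{Absence of cycles}
We attach a hypergraph $H_u$ to each region $u$. Its vertices are called \emph{branches}. They are the intervals $B_f$, except that for inner $u$ those of the root curves are replaced by the single branch $B$. Each critical face $K$ in $u$ gives an edge, namely the set of branches that meet $T_x(K)$. For inner $u$ we add a \emph{star edge} $\{B,B_f\}$ for each marked curve $f$ other than a root curve.

A \emph{cycle} consists of distinct vertices $X_1,\dots,X_d$, with $d\ge3$, and edges $E_j$ such that $E_j\cap\{X_1,\dots,X_d\}=\{X_j,X_{j+1}\}$ for all $j$ modulo $d$.

\begin{lemma}\label{lem:cycle}
The hypergraph $H_u$ has no cycle.
\end{lemma}
\begin{proof}
Suppose that there is one. Let $y$ be obtained from $x$ by adding $1$ on every $B_f$ that is not contained in some $X_j$. If $B$ is one of the $X_j$, also subtract $\one_v$. These changes affect different steps, so $y$ is a path.

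By \eqref{eq:tight}, (a) and (b), each $E_j$ gives a label $K_j\le y$ that touches $y$ in $X_j$ and in $X_{j+1}$. It touches $y$ nowhere else, except possibly at $v$ when $B$ is on the cycle.

Suppose that $\{X_i,X_{i+1}\}$ and $\{X_j,X_{j+1}\}$ are disjoint and interlace on the circle. We may assume that $B$ is not in the second pair. Then $K_i-K_j$ is nonnegative at a point of $X_i$ and at a point of $X_{i+1}$, and negative at a point of $X_j$ and at a point of $X_{j+1}$. This contradicts (P1). So the cycle has no crossing, and it visits its branches in cyclic order.

Number it so that $X_2=B$ if $B$ occurs. Choose cuts between $X_1$ and $X_2$, between $X_2$ and $X_3$, and between $X_3$ and $X_4$, at positions that lie in no branch. Then $K_1,K_2,K_3$ form a triangle for $y$, unless $X_2=B$ and $K_3$ touches $y$ at $v$. In that case they form a fork at $v$. Both possibilities are excluded.
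\end{proof}

\subsubsection{The colouring}
Berge's theorem \cite{Ber} states that a hypergraph with no cycle of odd length has a $2$-colouring of its vertices in which no edge with at least two vertices is monochromatic. For a region that is not inner, Lemma~\ref{lem:cycle} and \eqref{eq:S} thus give signs for its curves such that every $S(K)$ contains both signs.

Let $u$ be inner. Merge $B$ and the branches of all marked curves that are positive for $\sigma^0$ into one vertex $B^+$. This creates no cycle. Indeed, let $E,E'$ be the two edges of such a cycle at $B^+$. If they have a common branch in $B^+$, we replace $B^+$ by it. Otherwise choose branches $X\in E$ and $X'\in E'$ in $B^+$, taking $B$ whenever possible, and join them through $B$ by star edges. In both cases we obtain a cycle of $H_u$.

The edge of a critical face $K$ still has at least two vertices after the merging. This follows from \eqref{eq:S}, because $h^0_-$ is minimal, so that $S(K)$ contains a curve that is negative for $\sigma^0$. Apply Berge's theorem and call the colour of $B^+$ positive. The star edges force the remaining marked curves to be negative. So we have signs at $u$ that agree with $\sigma^0$ on the marked curves, and every $S(K)$ contains both signs.

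The choices at the inner regions are compatible with one another, since their common curves are marked. We extend them outwards along the tree; for part (1) we start at any region. At each new region the sign of just one curve is prescribed, and we meet this condition by reversing all signs there if necessary. The resulting $\sigma$ is good. The boundaries $a,b$ of $h_+,h_-$ are the required paths. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}
Put $U=U_v(g)$. In any decomposition $g=g(x_1)+\dots+g(x_r)$, some summand $c$ satisfies $\langle g(c),U\rangle>0$. Then $c$ has a peak at $v$ and $U(c)\subset U$. Among all decompositions and all summands $c$ with these two properties, choose one for which $V=U(c)$ is maximal.

Suppose that $V\ne U$. Then $\langle g,U\setminus V\rangle>0$, whereas $\langle g(c),U\setminus V\rangle\le0$. So another summand $b$ satisfies $\langle g(b),U\setminus V\rangle>0$. Write $M^c$ and $M^b$ as the kernels of $\varphi_c:T^0_c\to T^1_c$ and $\varphi_b:T_b^0\to T^1_b$, and let $\xi_c$ span $\soc_vM^c$.

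The matrix $\soc_v\varphi_b$ has more columns than rows in $U\setminus V$. Hence there is a nonzero $\xi_b\in\soc_vT^0_b$, supported on $U\setminus V$, whose image is supported on $V$. Every element of $V$ lies below an element of the support of $\xi_c$. So there is a map $\psi:T^0_c\to T^1_b$ with $\psi(\xi_c)=-\varphi_b(\xi_b)$ in $\soc_vT_b^1$. The map
\[
\begin{pmatrix}\varphi_c&0\\ \psi&\varphi_b\end{pmatrix}:T^0_c\oplus T^0_b\longrightarrow T^1_c\oplus T^1_b
\]
is surjective. Its kernel $Y$ has index $g(c)+g(b)$, and $\xi=(\xi_c,\xi_b)$ lies in $\soc_vY$. By Lemma~\ref{lem:soc}(1), we have $V\subsetneq U(\xi)\subset U$. Proposition~\ref{prop:two}(2) lets us replace $c,b$ by two paths, one of which has ideal $U(\xi)$. This contradicts the choice of $V$.

So $U(c)=U$. By \eqref{eq:gain}, replacing $c$ by $c-\one_v$ gives a decomposition of $e_v(g)$. \qed

\subsection{Proof of Proposition~\ref{prop:image}}
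For $j=1,2$, let $g_j\in\Gamma_r$ with $\rho_v(g_j)>0$. Put $U_j=U_v(g_j)$ and $d^j=e_v(g_j)-g_j$. The coordinates of $d^j$ add up to zero. Its weight is $-1$ at $v$, $1$ at $v+1$ and $0$ elsewhere. Moreover, $\sum_Jd^j_J\max(K-J)=\one_{U_j}(K)$ up to a constant. By weak separation,
\[
\max(K-J)+\max(J-K)=k-|J\cap K| .
\]
Multiplying by $d^1_Jd^2_K$ and summing over $J$ and $K$ gives
\begin{equation}\label{eq:pair}
\langle d^2,U_1\rangle+\langle d^1,U_2\rangle=-\wt(d^1)\cdot\wt(d^2)=-2 .
\end{equation}

Taking $g_1=g_2$ gives $\langle d^1,U_1\rangle=-1$, so $\langle e_v(g_1),U_1\rangle=\rho_v(g_1)-1$. On the other hand, the socle of $M[\xi]$ has dimension $\rho_v(g_1)-1$. By Lemma~\ref{lem:soc}(2), the operator $e_v$ lowers $\rho_v$ by exactly one, and $U_1$ is a maximizer for $e_v(g_1)$. It raises $\alpha_v$ by two.

Suppose that $e_v(g_1)=e_v(g_2)$, and put $m=\rho_v(g_1)=\rho_v(g_2)$. Then \eqref{eq:pair} gives $\langle g_1,U_2\rangle+\langle g_2,U_1\rangle=2m$. So $U_2$ is a maximizer for $g_1$, and $U_1$ is a maximizer for $g_2$. Hence $U_1=U_2$ and $g_1=g_2$. Thus $e_v$ is injective.

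It follows that the finite set $\Gamma_r$ is a disjoint union of strings $g,e_v(g),\dots,e_v^m(g)$, where $g$ is not in the image of $e_v$ and $m=\rho_v(g)$. The sum of $\alpha_v$ over such a string is $(m+1)\varepsilon_v(g)\ge0$. But $\sum_v\alpha_v=0$ identically. Summing over all $v$ and all strings shows that $\varepsilon_v$ vanishes at the start of every string. \qed

\section{Mutations}

Let $\G'$ be obtained from $\G$ by a square move at a face $J$. The four adjacent faces have labels $J+\one_{A_1}$, $J-\one_{A_2}$, $J+\one_{A_3}$, $J-\one_{A_4}$, where $A_1,\dots,A_4$ are consecutive intervals that partition the circle. In this section we view the elements $w\in\Gamma_r$ as valuation vectors again, and write $w_1,\dots,w_4$ for their coordinates at these four faces. By \cite{RW}, the map $\mu$ that replaces $w_J$ by
\[
\min(w_1+w_3,\,w_2+w_4)-w_J
\]
sends $\Gamma_r(\G)$ onto $\Gamma_r(\G')$, and it sends $\val_\G(I)$ to $\val_{\G'}(I)$.

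\begin{theorem}\label{thm:mut}
Suppose that $I_\G$ is prime. Then $I_{\G'}$ is prime if and only if $\G'$ has no triangle.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{prop:nec} and Lemma~\ref{lem:prime}. Suppose that $\G'$ has no triangle. Put $\delta(w)=w_1+w_3-w_2-w_4$. The map $\mu$ is linear on each of the half-spaces $\delta\ge0$ and $\delta\le0$. With $T=T_I(J)$, and with brackets denoting truth values, the formula for $\val$ gives
\[
\delta(\val(I))=[T\cap A_1\ne\emptyset]+[T\cap A_3\ne\emptyset]+[T\subset A_2]+[T\subset A_4]-1\in\{-1,0,1\}.
\]
Write $w\in\Gamma_r(\G)$ as a sum of vectors $\val(I)$, and pair off summands of opposite signs for as long as possible. This expresses $w$ as a sum of elements of $\Gamma_1$ and $\Gamma_2$ that all lie in one half-space. So $\mu(w)$ is a sum of elements of $\Gamma_1(\G')=S_1(\G')$ and of $\Gamma_2(\G')$. The latter set equals $S_2(\G')$ by Proposition~\ref{prop:two}(1). Hence $\Gamma_r(\G')=S_r(\G')$.
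\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:mut} together give the theorem of the introduction.

\begin{corollary}\label{cor:count}
The number of distinct prime ideals $I_\G$ is at least $2^{(k-1)(n-k-1)/2}$ and at most $2^{Ck(n-k)}$, for an absolute constant $C$.
\end{corollary}
\begin{proof}
A prime $I_\G$ determines the span of the constant function and the functions $I\mapsto\val(I)_K$, $K\in\C$. By Lemma~\ref{lem:ind} it determines $\C$. After vertices of degree two are removed, $\G$ is a planar map with $O(k(n-k))$ edges. The upper bound follows, since the number of planar maps is exponential in the number of edges \cite{Tut}.

For the lower bound we use the labels of Scott's quadrilateral arrangements \cite{Sco}. For $0<a<k$ and $0<s<n-k$, let
\[
L(a,s,p)=\{p-a+1,\dots,p\}\cup\{p+s+1,\dots,p+s+k-a\}.
\]
Call a function $p(a,s)$ \emph{admissible} if $q=2p+s-a$ differs by $\pm1$ at adjacent points of the grid. Constant functions give rectangles graphs, up to rotation. Raising $p$ by one at a local minimum of $q$ is a square move. Its four adjacent labels are
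\[
L(a+1,s,p+1),\quad L(a-1,s,p),\quad L(a,s+1,p),\quad L(a,s-1,p+1),
\]
and those outside the grid are cyclic intervals. Any two admissible functions are connected by such steps and their inverses. So each of them gives a plabic graph to which Theorem~\ref{thm:main}(2) applies.

Now take $q=1$ where $s-a$ is odd, and choose $q\in\{0,2\}$ freely where $s-a$ is even. This mutates one fixed graph at arbitrary subsets of at least half of its internal faces, and different subsets give different graphs.
\end{proof}

\section{Examples and the case of $\Gr(3,6)$}\label{sec:ex}

The labels allowed in Theorem~\ref{thm:main}(1) can consist of arbitrarily many intervals.

\begin{example}
Let $n=2k$ and let $Z$ be a path for $\{1,3,\dots,2k-1\}$. Consider the paths $\max(Z,\tau)$, where $\tau$ is a shifted tent. Up to constants, these are $Z$, the $2k$ tents, and one path for each interval of $1,\dots,k-2$ consecutive valleys of $Z$. So there are $k^2+1$ of them.

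They are weakly separated. For $c\ge1$, the set where $\max(Z,\tau)-\max(Z,\tau')\ge c$ is $\{\tau-Z\ge c\}\cap\{\tau-\tau'\ge c\}$. Each of these two intervals is full or misses the valley of $\tau$, so their intersection is an interval. The case $c\le0$ follows by taking complements. By (P1) we obtain a plabic graph $\G$.

Every tight set of a label is an interval, or $T_x(Z)$, or the union of the two. In Definition~\ref{def:fork}, the tight sets of $K_1$ and $K_2$ must both contain $T_x(Z)$, so $T_x(Z)\subset A_2$. Then $T_x(K_3)$ cannot meet both $A_1$ and $A_3$. Hence $\G$ has no triangle and no fork, and $I_\G$ is toric.
\end{example}

As in the proof of Proposition~\ref{prop:nec}, the path $x$ of a triangle or a fork has six steps that are alternately $0$ and $1$. For $k=2$ there is no such path, and we recover the fact that all the ideals of \cite{BFFHL} for $\Gr(2,n)$ are toric.

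For $\Gr(3,6)$ we may take $x=246$, up to rotation, with cuts $2,4,6$. The labels $136$, $235$, $145$ and $135$ have tight sets $\{1,3\}$, $\{3,5\}$, $\{5,1\}$ and $\{1,3,5\}$, and no other subsets have these tight sets. So the graphs with a triangle are the one with internal faces $135,136,145,235$ and its rotation. Every other graph has forks at no more than one position. Thus exactly $32$ of the $34$ ideals are prime, in agreement with the computation in \cite{BFFHL}.

For general $k$ and $n$, consider the plabic graphs without a triangle, joined by square moves. By Theorem~\ref{thm:mut}, primeness is constant on each connected component. It holds on every component that contains a graph as in Theorem~\ref{thm:main}. We do not know whether other components exist. If there are none, then $I_\G$ is prime exactly when $\G$ has no triangle.

\begin{thebibliography}{BFFHL}
\bibitem[BKM]{BKM} K. Baur, A. King, B. R. Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. London Math. Soc. 113 (2016), 213--260.
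\bibitem[Ber]{Ber} C. Berge, \emph{Balanced matrices}, Math. Programming 2 (1972), 19--31.
\bibitem[Bos]{Bos} L. Bossinger, \emph{Full-rank valuations and toric initial ideals}, arXiv:1903.11068.
\bibitem[BFFHL]{BFFHL} L. Bossinger, X. Fang, G. Fourier, M. Hering, M. Lanini, \emph{Toric degenerations of $\Gr(2,n)$ and $\Gr(3,6)$ via plabic graphs}, Ann. Comb. 22 (2018), arXiv:1612.03838.
\bibitem[EL]{EL} N. Early, T. Lam, \emph{Noncrossing duality and the geometry of positive tropical linear spaces}, arXiv:2604.25212.
\bibitem[FF]{FF} X. Fang, G. Fourier, \emph{Symmetries on plabic graphs and associated polytopes}, C. R. Math. 356 (2018).
\bibitem[JKS1]{JKS1} B. T. Jensen, A. King, X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. London Math. Soc. 113 (2016), 185--212.
\bibitem[JKS2]{JKS2} B. T. Jensen, A. King, X. Su, \emph{Categorification and mirror symmetry for Grassmannians}, arXiv:2404.14572.
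\bibitem[KS]{KS} M. Kashiwara, Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.
\bibitem[Lam]{Lam} T. Lam, \emph{Dimers, webs, and positroids}, arXiv:1404.3317.
\bibitem[OPS]{OPS} S. Oh, A. Postnikov, D. Speyer, \emph{Weak separation and plabic graphs}, arXiv:1109.4434.
\bibitem[RW]{RW} K. Rietsch, L. Williams, \emph{Newton--Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians}, Duke Math. J. 168 (2019), 3437--3527.
\bibitem[Sch]{Sch} M. Schl\"o\ss er, \emph{Newton--Okounkov bodies obtained from certain orbits of plabic graphs}, preprint (2025).
\bibitem[Sco]{Sco} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006), 345--380.
\bibitem[Tut]{Tut} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963), 249--271.
\end{thebibliography}
\end{document}
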